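# The normalizing constant of exponential families on permutations with a growing parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second order expansion of the log normalizing constant is proved for exponential families on permutations of size $n$ defined by a Lipschitz function. The error is $O(\theta^2/n)$ up to logarithms, uniformly for parameters $\theta$ up to order $n$. In particular the Fredholm determinant formula, known for fixed $\theta$, remains valid for $\theta=o(\sqrt n/\log n)$. Spearman's footrule shows that the error and the range are both optimal up to logarithms. For Spearman's rank correlation the range extends to $\theta=o(n/\log^3n)$. The MLE and a computable approximation of it are shown to be asymptotically normal for growing $\theta$. The main tool is an approximation of permanents which allows the spectral gap to vanish.

## 1. Introduction

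Exponential families on permutations go back to Mallows [12]. Their normalizing constants are rarely explicit, which obstructs likelihood inference. Mukherjee [14] computed the exponential growth rate of the constant for a class containing Spearman's two statistics, without an error bound. Motivated by [7], Pal [16] conjectured that the next term is given by a Fredholm determinant. This was proved by Tripathi [18] for $C^2$ functions and by Ottolini and Starr [15] for block constant functions. Duan, Lyu and Powell [2] proved it for $C^1$ functions, with a version for continuous ones, and also obtained the central limit theorem asked for in [14].

In these results the parameter stays bounded as $n\to\infty$. This paper gives an expansion which is uniform in the parameter, and locates the scale at which the determinant formula stops being accurate.

### 1.1. Strongly correlated rankings

For a continuous function $f$ on $[0,1]^2$ and $\theta\in\mathbb R$, the model is
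$$\mathbb Q_{n,f,\theta}(\pi)=e^{\theta T_n(\pi)-Z_n(f,\theta)},\qquad T_n(\pi):=\sum_{i=1}^nf(i/n,\pi(i)/n),\qquad \pi\in S_n .$$
The footrule corresponds to $f=-|x-y|$, and the rank correlation to $f=-(x-y)^2$. The main theorem of [14] states that for fixed $\theta$
$$\frac{Z_n(f,\theta)-\log n!}{n}\to Z(f,\theta):=\sup_\mu\{\theta\mu[f]-\mathrm{KL}(\mu\|\mathrm{Leb})\},$$
where $\mu$ runs over probability measures on $[0,1]^2$ with uniform marginals. The unique maximizer $\mu_{f,\theta}$ has a density $g_{f,\theta}=e^{\theta f(x,y)+a(x)+b(y)}$, and $Z(f,\theta)=-\int(a+b)$. The derivative $Z'(f,\theta)=\mu_{f,\theta}[f]$ is continuous. It is strictly increasing unless $f$ is a function of $x$ plus a function of $y$.

In the two examples this measure describes displacements $|\pi(i)-i|$ of order $n/\theta$ and $n/\sqrt\theta$ respectively (Lemma 2.1). Rankings which typically differ by $o(n)$ places therefore require $\theta\to\infty$.

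### 1.2. Approximation of permanents

The normalizing constant is a permanent. For a doubly stochastic matrix $A$, the determinantal approximation used below is due to McCullagh [13]; see also [1, 11]. These results need no smoothness, but they concern matrices with entries of order $1/n$ and a spectral gap bounded away from $0$. Here the entries can be of order $\theta/n$ and the gap of order $\theta^{-2}$. Spectral upper bounds for permanents are given in [6]. For the footrule with growing parameter, Fyodorov and Muirhead [3] found the leading order of the mean displacement along with asymptotics for the permanent, and Zhong [19] studied the cycle structure.

### 1.3. Statement of main results

Throughout, $c,C$ and the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are positive and absolute. Lipschitz constants refer to the distance $|x-x'|+|y-y'|$.

**Definition 1.1.** For a density $g$ with uniform marginals, let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of the operator on $L^2[0,1]$ with kernel $g-1$, and set
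$$D(g):=-\tfrac12\sum_k\log(1-\sigma_k^2).$$
For a function $f$ on the square write $f_n(x,y):=f(\lceil nx\rceil/n,\lceil ny\rceil/n)$, and set $B_n(f,\theta):=n\theta\,\mu_{f,\theta}[f_n-f]$. Define the remainder $R_n$ by
$$Z_n(f,\theta)=\log n!+nZ(f,\theta)+B_n(f,\theta)+D(g_{f,\theta})+R_n(f,\theta).$$

**Theorem 1.2.** *Let $f$ be Lipschitz, and suppose $t:=\max(1,|\theta|\,\mathrm{Lip}(f))\le cn$. Put $\ell:=\log(2+t)$.*

*(a) One has*
$$-C\,\frac{t^2\ell^2}{n}\le R_n(f,\theta)\le C\,\frac{t^2\ell^3}{n}.$$

*(b) If $t^2\ell^2\le cn$, then $|R_n(f,\theta)|\le Ct^2\ell^2/n$.*

*(c) One has $|B_n(f,\theta)|\le2t$, $D(g_{f,\theta})\le Ct$, and $1-\sigma_1\ge c/t^2$.*

**Remark 1.3.** For fixed $f$ the remainder tends to $0$ whenever $\theta=o(\sqrt n/\log n)$. For fixed $\theta$ it is $O(1/n)$, and $B_n\to\frac\theta2\mu_{f,\theta}[\partial_xf+\partial_yf]$. The last claim follows from Rademacher's theorem and the weak convergence of $\lceil nx\rceil-nx$ to $1/2$. Part (a) is informative well beyond $\sqrt n$. For the footrule with $\theta\to\infty$, Lemma 2.1 gives $D(g)\ge\frac12(\|g\|_2^2-1)\gtrsim\theta$, and this dominates the remainder for all $\theta=o(n/\log^3n)$.

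The next proposition shows that only the logarithms in Theorem 1.2 can be improved.

**Proposition 1.4.** *Let $f=-|x-y|$.*

*(a) For $\theta>0$ one has $|B_n(f,\theta)|\le\theta/(2n)$.*

*(b) If $C\sqrt n\le\theta_n=o(n)$, then for all large $n$*
$$\max\big\{|R_N(f,\vartheta)|:\ N\in\{n,2n,4n,8n\},\ \vartheta\in\{\theta_n,2\theta_n\}\big\}\ge\frac{\theta_n^2}{200\,n}.$$

For the rank correlation the formula holds much longer. In both examples the range reaches displacements of order $\sqrt n$, up to logarithms.

**Theorem 1.5.** *If $f=-(x-y)^2$, $n\ge2$ and $1\le\theta\le cn/\log^3n$, then*
$$Z_n(f,\theta)=\log n!+nZ(f,\theta)+D(g_{f,\theta})+O\Big(\frac{\theta\log^3n}{n}\Big).$$

The last result concerns inference from one permutation. Write $f_{ij}:=f(i/n,j/n)$. By Sinkhorn's theorem [17] there is a unique doubly stochastic matrix $A_\theta$ of the form
$$a_{ij}=n^{-1}e^{\theta f_{ij}+\alpha_i+\beta_j}.\tag{1.1}$$
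Let $\hat\theta_{ML}$ solve $Z_n'(f,\theta)=T_n$. As in [14], let $\hat\theta_{LD}$ solve $nZ'(f,\theta)=T_n$.

**Corollary 1.6.** *Fix a Lipschitz function $f$, and let $\pi\sim\mathbb Q_{n,f,\theta_n}$ with $\theta_n=o(\sqrt n/\log n)$. With $(a_{ij})=A_{\theta_n}$, set*
$$m_n:=\sum_{i,j}a_{ij}f_{ij},\qquad s_n^2:=\min_{u,v\in\mathbb R^n}\sum_{i,j}a_{ij}(f_{ij}-u_i-v_j)^2 .$$

*(a) If $s_n\to\infty$, then both estimators exist with probability tending to $1$, and each of*
$$(T_n-m_n)/s_n,\qquad s_n(\hat\theta_{ML}-\theta_n),\qquad s_n(\hat\theta_{LD}-\theta_n)$$
*converges in law to $N(0,1)$.*

*(b) For the footrule with $\theta_n\ge1$ one has $s_n^2\gtrsim n/\theta_n^2$ for large $n$, so part (a) applies.*

The optimal powers of the logarithms are not determined here, and neither is the optimality of the range in Theorem 1.5.

### 1.4. Main contributions

This paper replaces the limit theorems for fixed $\theta$ by a finite sample expansion with a nearly optimal error, for every Lipschitz $f$. The main tool is Theorem 4.2, which proves McCullagh's approximation for matrices with slowly varying columns. Its proof removes one variable at a time from a real stable polynomial, a scheme which Gurvits [5] introduced to bound permanents from below. The new point is that, at a suitably chosen point, each removal is nearly a step of Gaussian elimination on the Hessian, and that the accumulated error can be controlled as the spectral gap closes.

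### 1.5. Outline

Section 2 deduces Theorem 1.5 from Theorem 1.2, and Section 3 proves Proposition 1.4. Appendix 4 states the permanent estimate and derives Theorem 1.2 and Corollary 1.6 from it. Appendix 5 proves the permanent estimate.

## 2. An example: Spearman's rank correlation

The first lemma describes the limiting density for both of Spearman's statistics.

**Lemma 2.1.** *Let $f=-|x-y|^p$ with $p\in\{1,2\}$, let $\theta\ge1$, and put $r:=\theta^{-1/p}$. Then $g_{f,\theta}\asymp r^{-1}e^{\theta f}$. If $r\ge1/n$, then also $na_{ij}\asymp r^{-1}e^{\theta f_{ij}}$ in (1.1).*

*Proof.* By symmetry and uniqueness $g_{f,\theta}=d(x)d(y)e^{\theta f}$, where $1/d(x)=\int e^{\theta f(x,y)}d(y)\,dy$. For an interval $I$ of length at most $r$ one has $(\int_Id)^2\le e\int_{I^2}g_{f,\theta}\le er$. Summing over such intervals gives $1/d\lesssim\sqrt r$. Inserting $d\gtrsim r^{-1/2}$ in the integral gives $1/d\gtrsim\sqrt r$. The same argument applies to the uniform measure on the grid. ∎

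*Proof of Theorem 1.5.* Write $g=g_{f,\theta}=e^{\theta f+a(x)+a(y)}$. By Lemma 2.1, $a'(x)=2\theta\int(x-y)g\,dy=O(\sqrt\theta)$, and so
$$|\nabla\log g|\lesssim\sqrt\theta+\theta|x-y|.\tag{2.1}$$
In particular $g_n\asymp g$.

For $\gamma\in\{n^{-3},n^{-4}\}$ let $g^\gamma:=(g+\gamma)/(1+\gamma)$. Where $\theta(x-y)^2\ge10\log n$ one has $g/\gamma\lesssim n^{-5}$. Hence (2.1) gives $\mathrm{Lip}(\log g^\gamma)\lesssim\sqrt{\theta\log n}$. For the function $\log g^\gamma$ and parameter $1$, the variational problem has maximizer $g^\gamma$ and value $0$. Setting
$$P(\gamma):=\frac1{n!}\sum_{\pi}\prod_i\big(g(i/n,\pi(i)/n)+\gamma\big),$$
Theorem 1.2(b) gives
$$\log P(\gamma)-n\log(1+\gamma)=n\int g^\gamma\log\frac{g_n+\gamma}{g+\gamma}+D(g^\gamma)+O\Big(\frac{\theta\log^3n}n\Big).$$
Since $g_n\asymp g$, the integral has a bounded derivative in $\gamma\in[0,1]$. The singular values for $g^\gamma$ are $\sigma_k/(1+\gamma)$, so Theorem 1.2(c) gives $1-\sigma_1\gtrsim1/n$. Also $\sum\sigma_k^2\lesssim\sqrt\theta$, and thus $|D(g)-D(g^\gamma)|\lesssim\gamma n^2$. For both values of $\gamma$ it follows that
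$$\log P(\gamma)=n\int g\log(g_n/g)+D(g)+O(\theta\log^3n/n).\tag{2.2}$$
The polynomial $P$ has nonnegative coefficients, so $0\le P(n^{-4})-P(0)\le P(n^{-3})/n\lesssim P(n^{-4})/n$. Thus (2.2) holds for $\gamma=0$ as well. Now
$$\log P(0)=Z_n-\log n!+2\sum_ia(i/n),\qquad n\int g\log(g_n/g)=B_n+nZ+2\sum_ia(i/n),$$
and hence $R_n=O(\theta\log^3n/n)$.

It remains to bound $B_n$. On a grid cell let $x-y=\delta+\xi$, where $\delta$ is the value at the centre. Then $f_n-f=2\delta\xi+\xi^2$, and $\xi=O(1/n)$ has Lebesgue mean zero on the cell. By (2.1), $|\int_{\rm cell}g\xi|\lesssim n^{-2}(\sqrt\theta+\theta|\delta|)\int_{\rm cell}g$. Summing over cells with Lemma 2.1 gives $\int g(f_n-f)=O(n^{-2})$, that is, $B_n=O(\theta/n)$. ∎

## 3. Analysis of the footrule model

Let $f=-|x-y|$ and $\beta=\theta/n$. This section uses the classical encoding of permutations by Motzkin paths (see [4]). The heights $k_m=\#\{i\le m:\pi(i)>m\}$ satisfy $\sum_i|\pi(i)-i|=2\sum_mk_m$. The number of permutations with given heights is a product, with a factor $2k+1$ for each level step at height $k$ and a factor $k+1$ for each step between $k$ and $k+1$. Thus $e^{Z_n(f,\theta)}=(M^n)_{00}$, where $M$ is the symmetric tridiagonal matrix with
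$$M_{kk}=(2k+1)e^{-2\beta k},\qquad M_{k,k+1}=(k+1)e^{-\beta(2k+1)},\qquad k\ge0.$$
It is compact. It is also positive semidefinite, being congruent to a diagonally dominant matrix.

**Lemma 3.1.** *Let $\lambda_1\ge\lambda_2$ be the top eigenvalues of $M$, and let $u$ be the positive unit eigenvector for $\lambda_1$. For small $\beta$ one has $\lambda_2\le(1-c\beta)\lambda_1$, $u_0\ge e^{-C/\beta}$, and*
$$\log\lambda_1=\log\frac2{e\beta}+\Big(1-\frac1{\sqrt2}\Big)\beta+\frac{17}{144}\beta^2+O(\beta^{5/2}).$$

*Proof.* The method is the standard harmonic approximation. Put $h=2\beta$, $s_k=h(k+\frac12)$ and $\chi(s)=se^{1-s}$. Then $M=\frac4{eh}e^{h/2}K$, where $K_{kk}=\frac12\chi(s_k)$ and $K_{k,k+1}=\frac14\chi(s_k+\frac h2)$. For any vector $\phi$,
$$\langle\phi,(I-K)\phi\rangle=\tfrac14\sum_k\chi(s_k+\tfrac h2)(\phi_{k+1}-\phi_k)^2+\sum_k\big(1-\chi(s_k)+O(h^2)\big)\phi_k^2.\tag{3.1}$$
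Set $s=1+\sqrt h\,x$. On a fixed polynomial times a Gaussian, restricted to the lattice, Taylor's formula gives
$$h^{-1}(I-K)=H_0+h^{1/2}H_1+hH_2+O(h^{3/2})$$
in normalized $\ell^2$ norm, where
$$H_0=-\tfrac14\partial^2+\tfrac12x^2,\qquad H_1=-\tfrac13x^3,\qquad H_2=\tfrac18x^4+\tfrac1{16}+\tfrac18\partial x^2\partial-\tfrac1{48}\partial^4.$$
With $v=8^{-1/2}$, the operator $H_0$ has eigenvalues $(2j+1)v$ and normalized Hermite eigenfunctions $\psi_j$. Here $\psi_0^2$ is the $N(0,v)$ density, and $x^3\psi_0=v^{3/2}(3\psi_1+\sqrt6\,\psi_3)$. The perturbation equations up to order $h$ are solved by polynomials times $\psi_0$. They produce an approximate eigenvector, and hence an eigenvalue $v+hE+O(h^{3/2})$ of $h^{-1}(I-K)$, with
$$E=\langle\psi_0,H_2\psi_0\rangle-\frac{v^3}9\Big(\frac9{2v}+\frac6{6v}\Big)=\frac{3+4-6-2}{64}-\frac{11}{144}=-\frac{53}{576}.$$

Suppose the second smallest eigenvalue of $h^{-1}(I-K)$ tends to $E'<\infty$ along a sequence $h\to0$. By (3.1), the linear interpolations in $x$ of the first two eigenvectors, normalized in $L^2$, are tight and locally bounded in $H^1$. A subsequence converges in $L^2$ to an orthonormal pair, on whose span the form of $H_0$ is at most $E'$. So $E'\ge3v$. This proves the bound on $\lambda_2$, and shows that the eigenvalue found above is the smallest. The expansion of $\log\lambda_1$ follows, since $-E-v^2/2=17/576$.

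Finally, (3.1) gives $\sum(1-\chi(s_k))u_k^2\lesssim h$, so $u_k^2\gtrsim h$ for some $k\le2/h$. The eigenvalue equation gives $u_j\gtrsim(j+1)h\,u_{j+1}$ for $j<k$. Thus $u_0\ge(ch)^kk!\,u_k\ge e^{-C/h}$. ∎

*Proof of Proposition 1.4.* (a) Let $\phi(s):=2\mu_{f,\theta}(x\le s<y)$. Then
$$B_n=n\theta\Big(\int_0^1\phi-\frac1n\sum_{k=1}^{n-1}\phi(k/n)\Big),$$
which is $n\theta$ times the error of the trapezoidal rule. Hence $|B_n|\le\frac{\theta}{8n}\int|\phi''|$.

Write $g_{f,\theta}=e^{-\theta|x-y|}/(\psi(x)\psi(y))$, so that $\psi(x)=\int e^{-\theta|x-y|}\psi(y)^{-1}dy$. Differentiation gives $\psi''=\theta^2\psi-2\theta/\psi$ and $\phi'=2w$, where $w:=\psi'/(\theta\psi)$. Moreover
$$w(0)=1,\qquad w(1)=-1,\qquad |w|\le1,\qquad w''=-2\theta ww'+4\theta w/\psi^2.$$
So $w$ has no positive interior local maximum and no negative interior local minimum. It is therefore nonincreasing, and $\int|\phi''|=4$.

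(b) For each pair $(N,\vartheta)$ in the statement, $\beta=\vartheta/N$ tends to $0$ and $N\beta^2$ exceeds a large constant. By Lemma 3.1,
$$e^{Z_N(f,\vartheta)}=\lambda_1^Nu_0^2\big(1+O(e^{C/\beta-cN\beta})\big)=\lambda_1^Nu_0^2(1+o(1)).$$
Use Stirling's formula, part (a), and $\log N=\log\vartheta-\log\beta$. For some functions $F_1,F_2,F_3$ this gives
$$R_N(f,\vartheta)=\Big(\frac{17}{144}+o(1)\Big)\frac{\vartheta^2}N+NF_1(\vartheta)+F_2(\vartheta)+F_3(\vartheta/N).$$
The combination $\Delta(N,\vartheta):=(2R_N-3R_{2N}+R_{4N})(f,\vartheta)$ cancels $F_1$ and $F_2$. The difference $\Delta(2n,2\theta_n)-\Delta(n,\theta_n)$ also cancels $F_3$, and equals $(\frac{17}{192}+o(1))\theta_n^2/n$. The absolute values of its coefficients sum to $12$, and $17/(192\cdot12)>1/200$. ∎

## 4. Appendix: Proofs of main results

### 4.1. The permanent estimate

From here on $1\le t\le cn$, and
$$\epsilon:=t/n,\qquad \ell:=\log(2+t),\qquad \eta:=\epsilon\sqrt n\,\ell.$$
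Thus $n$ is large and $1/n\le\epsilon\le c$.

**Definition 4.1.** A positive doubly stochastic $n\times n$ matrix $A$ is *$t$-regular* if $|\log(a_{i,j+1}/a_{ij})|\le\epsilon$ for all $i$ and all $j<n$. Let $\det_0$ denote the determinant on $\mathbf 1^\perp$, and set $D(A):=-\frac12\log\det_0(I-A^TA)$.

**Theorem 4.2.** *If $A$ is $t$-regular, then*
$$-C\eta^2\le\log\operatorname{per}A-\log\frac{n!}{n^n}-D(A)\le C\eta^2\ell.$$
*If $\eta^2\le c$, the upper bound can be replaced by $C\eta^2$.*

For positive arrays $P,Q$ of the same shape set
$$\mathsf H(P,Q)^2:=\sum(\sqrt p-\sqrt q)^2,\qquad \mathsf J(P,Q):=\sum(p-q)\log(p/q).$$
If both arrays have total mass $n$, the standard inequalities between divergences read
$$\mathsf H^2\le\sum p\log(p/q)\le\mathsf J,\qquad \sum|p-q|\le2\sqrt n\,\mathsf H.\tag{4.1}$$
Since $|p-q|\le2\sqrt p\,|\sqrt p-\sqrt q|+(\sqrt p-\sqrt q)^2$, every array $\xi$ satisfies
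$$\sum|p-q||\xi|\le2\mathsf H\Big(\sum p\,\xi^2\Big)^{1/2}+\mathsf H^2\|\xi\|_\infty.\tag{4.2}$$

**Proposition 4.3.** *Let $A$ and $A'$ be $t$-regular.*

*(a) One has $D(A)\lesssim t$, and $I-A^TA\succeq(8t)^{-2}I$ on $\mathbf 1^\perp$.*

*(b) One has $|D(A)-D(A')|\lesssim\mathsf H(A,A')\,\epsilon\sqrt n\log n$. If $\mathsf H(A,A')\lesssim\epsilon\sqrt n$, then also $|D(A)-D(A')|\lesssim\eta^2$.*

Both statements are proved in Appendix 5.

### 4.2. From permanents to the model

*Proof of Theorem 1.2.* Let $g=g_{f,\theta}$. The marginal conditions show that $a$ and $b$ have $t$-Lipschitz versions. So $\log g$ is $2t$-Lipschitz, and $g\le1+\sup_x\int|\partial_yg|\,dy\le3t$.

Let $\bar g$ be the average of $g$ over each cell of the $n\times n$ grid, and write its values as $n\bar a_{ij}$. Then $|\log(g/\bar g)|\le4\epsilon$. Both $\bar A$ and $A=A_\theta$ are $2t$-regular. With $\Psi_n(\theta):=-\sum\alpha_i-\sum\beta_j$, (1.1) gives
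$$Z_n(f,\theta)-\log n!=\Psi_n(\theta)+\log\operatorname{per}A-\log(n!/n^n).\tag{4.3}$$

The array $\log(a_{ij}/\bar a_{ij})$ is a function of $i$, plus a function of $j$, plus $O(\epsilon)$. The first two parts contribute nothing to $\mathsf J(A,\bar A)$. So (4.1) gives $\mathsf J\lesssim\epsilon\sqrt{n\mathsf J}$, that is,
$$\mathsf H(A,\bar A)^2\le\mathsf J(A,\bar A)\lesssim n\epsilon^2.\tag{4.4}$$
Compute in two ways the relative entropy of $g$ with respect to the step density with values $na_{ij}$. This gives
$$\Psi_n-nZ-B_n=n\int g\log\frac g{\bar g}+\sum\bar a_{ij}\log\frac{\bar a_{ij}}{a_{ij}}=O(n\epsilon^2),$$
where the integral is bounded by $\int(g-\bar g)^2/\bar g$. By (4.4) and Proposition 4.3(b), $|D(A)-D(\bar A)|\lesssim\eta^2$.

It remains to compare $D(\bar A)=D(\bar g)$ with $D(g)$. Let $\bar\sigma_k$ be the singular values for $\bar g$. Averaging compresses the operator, so $\bar\sigma_k\le\sigma_k$ and
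$$\sum(\sigma_k^2-\bar\sigma_k^2)=\|g-\bar g\|_2^2\lesssim\epsilon^2t.$$
Thus the indices with $\sigma_k\le1/2$ contribute $O(\epsilon^2t)$ to $D(g)-D(\bar g)$. There are at most $4\|g\|_2^2\le12t$ other indices. The form $\iint g(x,y)(u(x)-v(y))^2$ on $L^2\oplus L^2$ has min-max values $0,1-\sigma_1,1-\sigma_2,\dots$, and it is within a factor $e^{4\epsilon}$ of the form for $\bar g$. Hence $1-\bar\sigma_k\le e^{4\epsilon}(1-\sigma_k)$, and each remaining index contributes $O(\epsilon)$. Therefore $|D(g)-D(\bar A)|\lesssim\epsilon t=n\epsilon^2$.

Parts (a) and (b) now follow from (4.3) and Theorem 4.2. In part (c) the bound on $B_n$ is immediate, and the other two follow from Proposition 4.3(a) applied to $\bar A$. ∎

*Proof of Corollary 1.6.* (a) As in [2], normality is deduced from the Laplace transform. Assume $\mathrm{Lip}(f)=1$, take $t=|\theta_n|+1$, and consider $|\theta-\theta_n|\le1$.

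By the implicit function theorem, $\alpha$ and $\beta$ can be chosen smooth in $\theta$. Put $f^\perp_{ij}:=f_{ij}+\alpha_i'+\beta_j'$. Then $a_{ij}'=a_{ij}f_{ij}^\perp$ has zero row and column sums. It follows that
$$\Psi_n'=\sum a_{ij}f_{ij},\qquad s^2:=\Psi_n''=\sum a_{ij}(f_{ij}^\perp)^2,\qquad \Psi_n'''=\sum a_{ij}(f_{ij}^\perp)^3,$$
and that $s(\theta_n)=s_n$. Subtracting the equations $\sum_ia_{ij}f^\perp_{ij}=0$ for consecutive $j$ gives
$$|\beta_{j+1}'-\beta_j'|\lesssim\frac1n+\epsilon\sum_ia_{ij}|f^\perp_{ij}|.$$
Sum over $j$, and use that each row of $f^\perp$ has weighted mean zero. This yields $\|f^\perp\|_\infty\lesssim1+\epsilon\sqrt n\,s$, and so $|(1/s)'|\lesssim1/s+\epsilon\sqrt n$. Since $s_n\to\infty$ and $\epsilon\sqrt n\to0$, Gronwall's inequality gives $s(\theta_n+u/s_n)/s_n\to1$ locally uniformly in $u$.

Fix $u$ and let $\theta=\theta_n+u/s_n$. Then
$$\mathsf J(A_\theta,A_{\theta_n})=(\theta-\theta_n)(\Psi_n'(\theta)-\Psi_n'(\theta_n))\to u^2,$$
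so $D(A_\theta)-D(A_{\theta_n})\to0$ by Proposition 4.3(b). By (4.3) and Theorem 4.2,
$$Z_n(f,\theta)-Z_n(f,\theta_n)-um_n/s_n\to u^2/2.$$
This proves the claim for $T_n$. The left side is convex in $u$, so also $(Z_n'(f,\theta)-m_n)/s_n\to u$.

The same limit holds with $nZ'$ in place of $Z_n'$. Indeed, $(\Psi_n'(\theta)-m_n)/s_n\to u$, and (4.2) and (4.4) give
$$nZ'(f,\theta)-\Psi_n'(\theta)=O(1)+\sum(\bar a_{ij}-a_{ij})f_{ij}^\perp=o(s_n).$$
As $s_n>0$, both $Z_n'$ and $Z'$ are continuous and strictly increasing. Inverting them proves the claims for the estimators.

(b) Let $W=\lfloor n/(3\theta_n)\rfloor$, and consider a diagonal block of side $3W$. On it $a_{ij}\gtrsim1/W$ by Lemma 2.1. For $i,j$ in its first third and $i',j'$ in its last third,
$$f^\perp_{ij}+f^\perp_{i'j'}-f^\perp_{ij'}-f^\perp_{i'j}\ge2W/n.$$
Squaring and averaging shows that the block contributes at least $cW^3/n^2$ to $s_n^2$. There are at least $cn/W$ disjoint blocks. ∎

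## 5. Appendix: Proof of Theorem 4.2

A symmetric matrix $G$ is identified with its quadratic form $G(u)$. If $v=(v_j)$ takes values in a Euclidean space, then $G(v)$ is the sum over coordinates, and $\|v\|_\infty=\max_j|v_j|$. The trace norm and the Hilbert–Schmidt norm are written $\|\cdot\|_1$ and $\|\cdot\|_2$. A *Laplacian* is a form $\sum c_{jl}(u_j-u_l)^2$ with $c_{jl}\ge0$. A row stochastic matrix $Q$ defines the Laplacian $L_Q:=\operatorname{diag}(Q^T\mathbf 1)-Q^TQ$, for which
$$L_Q(v)=\frac12\sum_{i,j,l}q_{ij}q_{il}|v_j-v_l|^2=\sum_i\min_x\sum_jq_{ij}|v_j-x|^2.\tag{5.1}$$

If a probability vector $(q_1,\dots,q_m)$ has consecutive ratios in $[e^{-3\epsilon},e^{3\epsilon}]$, then
$$|q_j-1/m|\le\sum_k|q_{k+1}-q_k|\le4\epsilon,\qquad\text{and } q_j\asymp1/m\text{ if }m\le1/\epsilon.\tag{5.2}$$

Fix a $t$-regular matrix $A$, and put $L:=L_A=I-A^TA$. By (5.2) the entries of $A$ are at most $5\epsilon$.

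### 5.1. Comparison of determinants

Let $\phi_1,\dots,\phi_{n-1}$ be orthonormal eigenvectors of $A^TA$ in $\mathbf 1^\perp$, with eigenvalues $\nu_k\in[0,1]$.

**Lemma 5.1.** *For every $j$ and every $x\ge0$,*
$$\sum_{k:\,1-\nu_k\le x}\nu_k\phi_k(j)^2\le4\epsilon\sqrt x,\qquad\text{and hence}\qquad\sum_{k:\,1-\nu_k\le x}\nu_k\le4t\sqrt x.$$

*Proof.* For $u=A^T\varphi$ one has $u_{j+1}-u_j=\sum_i(a_{i,j+1}-a_{ij})(\varphi_i-u_j)$. Therefore
$$\sum_j(u_{j+1}-u_j)^2\le4\epsilon^2\sum_{i,j}a_{ij}(\varphi_i-u_j)^2=4\epsilon^2(|\varphi|^2-|u|^2).$$
Take $\varphi=\sum c_kA\phi_k/\sqrt{\nu_k}$, summed over $k$ with $\nu_k>0$ and $1-\nu_k\le x$, where $\sum c_k^2=1$. Then $u=\sum c_k\sqrt{\nu_k}\phi_k$, and the right side above is at most $4\epsilon^2x$. Since $u$ changes sign and $|u|\le1$,
$$\|u\|_\infty^2\le\sum_j(|u_j|+|u_{j+1}|)\,|u_{j+1}-u_j|\le4\epsilon\sqrt x.$$
Optimizing over $(c_k)$ completes the proof. ∎

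Taking $x=1-\nu_k$ shows that $1-\nu_k\ge(8t)^{-2}$. Grouping the values $1-\nu_k$ dyadically gives $D(A)\lesssim\sum_{s\ge0}(s+1)t2^{-s/2}\lesssim t$. This proves Proposition 4.3(a).

**Lemma 5.2.** *Let $0<\alpha\le2\sqrt n$. Let $F$ be symmetric, with $F\mathbf 1=0$ and $\|F\|_1\lesssim\alpha\epsilon\sqrt n$, and suppose the spectrum of $L+F$ on $\mathbf 1^\perp$ lies in $[n^{-3},n^3]$. Suppose also that $-G\preceq F\preceq G$ for a Laplacian $G$ which satisfies*
$$G(v)\lesssim\alpha\|v\|_\infty L(v)^{1/2}+\alpha^2\|v\|_\infty^2\tag{5.3}$$
*for all vector valued $v$. Put $\Lambda:=\log\det_0(L+F)-\log\det_0L$. Then there are nonnegative integers $r\lesssim\alpha\epsilon\sqrt n$ and $r'\lesssim\alpha\eta+\alpha^2$ such that*
$$\Lambda\lesssim\alpha\eta+r\log n,\qquad-\Lambda\lesssim\alpha\eta+\alpha^2+(r+r')\log n.$$

*Proof.* Let $\kappa=\alpha^2/(8n)\le1/2$ and $\mathcal K=\{k:1-\nu_k>\kappa\}$. By Lemma 5.1, the number $r$ of indices outside $\mathcal K$ is at most $8t\sqrt\kappa\lesssim\alpha\epsilon\sqrt n$. Restricting $L$ and $L+F$ to the span of $(\phi_k)_{k\in\mathcal K}$ changes each log determinant by $O(r\log n)$, by interlacing. So
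$$\Lambda=\log\det(I+X)+O(r\log n),\qquad X_{kl}:=\frac{\phi_k^TF\phi_l}{\sqrt{(1-\nu_k)(1-\nu_l)}}\quad(k,l\in\mathcal K).$$

Let $v_j:=\big(\sqrt{\nu_k/(1-\nu_k)}\,\phi_k(j)\big)_{k\in\mathcal K}$. For $s\ge0$ let $v^{(s)}$ consist of the coordinates with $2^{-s-1}<1-\nu_k\le2^{-s}$. Lemma 5.1 gives
$$\|v^{(s)}\|_\infty^2\lesssim\epsilon2^{s/2},\qquad L(v^{(s)})\lesssim t2^{-s/2}.$$
Only values of $s$ with $2^{-s}\ge\max(\kappa,(8t)^{-2})$ occur. Summing (5.3) over them gives
$$G(v)\lesssim\ell\alpha\epsilon\sqrt n+\alpha^2\epsilon\kappa^{-1/2}\lesssim\alpha\eta.$$
Hence $\operatorname{tr}X=\sum_{k\in\mathcal K}F(\phi_k)+F(v)=O(\alpha\eta)$. Since $\log\det(I+X)\le\operatorname{tr}X$, the upper bound follows.

For the lower bound write $F=G^{1/2}YG^{1/2}$ with $\|Y\|\le1$. Let $\Phi_1$ have the columns $\phi_k/\sqrt{1-\nu_k}$ for $k\in\mathcal K$ with $\nu_k>1/2$, and let $\Phi_2$ have those with $\nu_k\le1/2$. Then $\|G^{1/2}\Phi_1\|_2^2\le2G(v)$ and $\|\Phi_2\|^2\le2$. So the diagonal blocks $\Phi_1^TF\Phi_1$ and $\Phi_2^TF\Phi_2$ of $X$ have trace norms at most $2G(v)$ and $2\|F\|_1$.

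For the mixed block, let $\Pi$ be the coordinate projection on $\mathcal B=\{j:G_{jj}>1\}$, and let $\tau=\sum_{j\in\mathcal B}G_{jj}\ge|\mathcal B|$. Applying (5.3) to $j\mapsto\Pi e_j$ gives $\tau\lesssim\alpha\sqrt\tau+\alpha^2$. Thus $\|G^{1/2}\Pi\|_2^2=\tau\lesssim\alpha^2$. A Laplacian is at most twice its diagonal, so $\|G^{1/2}(I-\Pi)\|^2\le2$. Consequently
$$\|\Phi_1^TF\Pi\Phi_2\|_1\lesssim\alpha\sqrt{\alpha\eta},\qquad\|\Phi_1^TF(I-\Pi)\Phi_2\|_2^2\lesssim\alpha\eta.$$
Altogether $X=X_1+X_2$ with $\|X_1\|_1+\|X_2\|_2^2\lesssim\alpha\eta+\alpha^2$. Taking diagonal entries in an eigenbasis of $X$ shows that its eigenvalues satisfy $\sum\min(x_k^2,|x_k|)\lesssim\alpha\eta+\alpha^2$. This bounds the number $r'$ of eigenvalues below $-1/2$, each of which satisfies $1+x_k\ge n^{-3}$. The others satisfy $|\log(1+x_k)-x_k|\lesssim\min(x_k^2,|x_k|)$. The lower bound follows. ∎

**Lemma 5.3.** *Let $Q$ be row stochastic with entries in $(0,5\epsilon]$, and let $\mathsf H=\mathsf H(A,Q)$. Then $\|Q^TQ-A^TA\|_1\lesssim\mathsf H\epsilon\sqrt n$. Also $-G_0\preceq L_Q-L\preceq G_0$ for a Laplacian $G_0$ which satisfies (5.3) with $\alpha=\mathsf H$.*

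*Proof.* The first claim follows from $\|Q-A\|_2^2\le20\epsilon\mathsf H^2$ and $\|Q\|_2^2,\|A\|_2^2\le5n\epsilon$. For the second take
$$G_0(v)=\tfrac12\sum_{i,j,l}|q_{ij}q_{il}-a_{ij}a_{il}|\,|v_j-v_l|^2.$$
The squared Hellinger distance is subadditive over product measures, so for the arrays $(q_{ij}q_{il})$ and $(a_{ij}a_{il})$ it is at most $2\mathsf H^2$. Now apply (4.2) and (5.1). ∎

*Proof of Proposition 4.3(b).* By Lemma 5.3 and part (a), Lemma 5.2 applies to $F=L_{A'}-L_A$ with $\alpha=\mathsf H$. Its upper bound, used also with $A$ and $A'$ exchanged, gives $|D(A)-D(A')|\lesssim\mathsf H\eta+r\log n$ for an integer $r\lesssim\mathsf H\epsilon\sqrt n$. This proves the first claim. If $\mathsf H\lesssim\epsilon\sqrt n$, then either $r=0$, or $t^2\gtrsim n$ and $\log n\lesssim\ell$. This proves the second. ∎

### 5.2. Removing one column

Let $a^1,\dots,a^n$ be the columns of $A$, and let $\partial_b$ denote the derivative in direction $b$. Following [5], define
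$$w_n(y):=y_1\cdots y_n,\qquad w_{m-1}:=\partial_{a^m}w_m,\qquad p_m(z_1,\dots,z_m):=w_m\Big(\sum_{j\le m}z_ja^j\Big).$$
Both $w_m$ and $p_m$ are nonzero and homogeneous of degree $m$, with nonnegative coefficients. Moreover $p_{m-1}=\partial_{z_m}p_m|_{z_m=0}$ and $p_1=z_1\operatorname{per}A$.

If all coordinates of $y$ have positive imaginary part, then for $m\ge1$ and every positive vector $b$,
$$w_m(y)\ne0,\qquad\operatorname{Im}\big(\partial_bw_m(y)/w_m(y)\big)<0.\tag{5.4}$$
Indeed, the first property puts the $m$ roots of $\zeta\mapsto w_m(y+\zeta b)$ in the open lower half plane. This gives the second property, which in turn gives the first one for $w_{m-1}$.

The following theorem of Helton and Vinnikov [8] is used in the form given in [10]. *Let $P$ be a real homogeneous polynomial of degree $m$ in three variables with $P(1,0,0)=1$, such that $P(\cdot,s,\zeta)$ has only real roots for all real $s,\zeta$. Then $P(x,s,\zeta)=\det(xI+sU+\zeta B)$ for some real symmetric $m\times m$ matrices $U,B$.* By (5.4) it follows that for positive $y$ and real $b,b'$,
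$$w_m(y+sb'+\zeta b)=w_m(y)\det(I+sU+\zeta B).\tag{5.5}$$
Here $B$ may be taken diagonal. Its eigenvalues lie between $\min_ib_i/y_i$ and $\max_ib_i/y_i$, since $w_m$ does not vanish on positive or negative vectors. The same holds for $U$ and $b'$.

For $j,l\le m$ put
$$\mu_j^{(m)}:=z_j\partial_{z_j}\log p_m,\qquad K_{jl}^{(m)}:=-z_jz_l\,\partial_{z_j}\partial_{z_l}\log p_m.$$
Homogeneity gives $\sum_j\mu_j^{(m)}=m$ and $\sum_lK_{jl}^{(m)}=\mu_j^{(m)}$. The next lemma chooses the point at which all these quantities are evaluated from then on.

**Lemma 5.4.** *There is a positive vector $z$ with $\mu_m^{(m)}=1$ for all $m$, and $|\log(z_m/z_{m-1})|\le2\epsilon$ for all $m\ge2$. In particular (5.2) applies, for all $i$ and $m$, to the probability vector proportional to $(z_ja_{ij})_{j\le m}$.*

*Proof.* Take $z_1=1$, and suppose $z_1,\dots,z_{m-1}$ have been chosen. Let $y'=\sum_{j<m}z_ja^j$. By (5.5) and (5.2),
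$$w_m(y'+xz_{m-1}a^m)=w_m(y')\prod_{r=1}^m(1+x\gamma_r),\qquad 0<\gamma_r=\frac1{m-1}+O(\epsilon).$$
Put $\omega_r=1+x\gamma_r$ and $\lambda_r=1-1/\omega_r$. There is a unique $x>0$ with $\sum\lambda_r=1$, and the choice $z_m=xz_{m-1}$ gives $\mu_m^{(m)}=1$.

By induction $z_{m-1}\partial_{a^{m-1}}w_{m-1}(y')/w_{m-1}(y')=1$. Replacing $a^{m-1}$ by $a^m$ changes this by a factor in $[e^{-\epsilon},e^\epsilon]$, and the resulting quantity is
$$\frac{(\sum\gamma_r)^2-\sum\gamma_r^2}{\sum\gamma_r}=\frac1x\Big(1-\frac{\sum\lambda_r(\omega_r-\bar\omega)^2}{\bar\omega}\Big),\qquad\bar\omega:=\sum\lambda_r\omega_r\ge1.$$
Hence $x\le e^\epsilon$. It follows that $\omega_r-\bar\omega=O(\epsilon)$, and so $x\ge e^{-\epsilon}(1-C\epsilon^2)\ge e^{-2\epsilon}$. ∎

For $m\ge2$ and $j,l<m$ define
$$N_{mj}:=K_{mj}^{(m)},\qquad d_m:=\sum_{j<m}N_{mj},\qquad\Delta_{mj}:=\mu_j^{(m-1)}-\mu_j^{(m)},$$
$$(H_m)_{jl}:=K_{jl}^{(m-1)}-K_{jl}^{(m)}-N_{mj}N_{ml}/d_m.$$
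The quantities $\Delta_{mj}$ and $H_m$ measure how far the removal of column $m$ is from Gaussian elimination with pivot $d_m$.

**Lemma 5.5.**

*(a) One has $N_{mj}>0$, $\frac13\le d_m\le1$, and*
$$\log\frac{z_mp_{m-1}}{p_m}=\Big(m-\frac12\Big)\log\Big(1-\frac1m\Big)-\frac12\log d_m+O(\epsilon^2).$$

*(b) One has $\sum_{j<m}\Delta_{mj}=0$ and $|\Delta_{mj}|\lesssim\min(\epsilon N_{mj},\epsilon^2)$.*

*(c) One has $\|H_m\|_1\lesssim\epsilon^2$ and $|H_m(u)|\lesssim\epsilon\sum_{j<m}N_{mj}u_j^2$.*

*Proof.* For $u\in\mathbb R^{m-1}$ apply (5.5) with
$$y=\sum_{j\le m}z_ja^j,\qquad b=z_ma^m,\qquad b'=\sum_{j<m}u_jz_ja^j.$$
Then $B=\operatorname{diag}(\lambda_r)$, with $\lambda_r>0$, $\sum\lambda_r=1$ and $|\lambda_r-1/m|\le4\epsilon$. For $u=e_j$ the eigenvalues of $U$ are positive and obey the bounds (5.2).

Write $\langle\cdot\rangle$ for the average with weights $\lambda_r$. Put $\omega_r=(1-\lambda_r)^{-1}$, $\bar\omega=\langle\omega\rangle$ and $\xi_r=\omega_rU_{rr}$. Then $1\le\omega_r\le3$ and $1-\omega_r/\bar\omega=O(\epsilon)$. Differentiating (5.5) gives
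$$\sum_{j<m}\mu_j^{(m)}u_j=\operatorname{tr}U,\qquad K^{(m)}(u)=\operatorname{tr}U^2,\qquad\sum_{j<m}N_{mj}u_j=\operatorname{tr}BU=\langle\xi/\omega\rangle,$$
and $d_m=1-\sum\lambda_r^2=\langle1/\omega\rangle$. Differentiating (5.5) in $\zeta$ at $\zeta=-1$ gives
$$\frac{z_m\,p_{m-1}\big((z_j(1+su_j))_{j<m}\big)}{p_m(z)}=\det(I-B+sU)\,\operatorname{tr}\big[B(I-B+sU)^{-1}\big].\tag{5.6}$$

(a) The first two claims follow from these formulas. Let $P_k=\sum\lambda_r^k$ and $\delta=1/m+4\epsilon\le2/3$. By (5.6) at $s=0$,
$$\log\frac{z_mp_{m-1}}{p_m}+\frac12\log d_m=-1-\sum_{k\ge2}\frac{P_k}k+\log\Big(1+\sum_{k\ge2}P_k\Big)+\frac12\log(1-P_2).$$
At $P_k=m^{1-k}$ the right side equals $(m-\frac12)\log(1-\frac1m)$. On the region $0\le P_k\le\delta^{k-1}$, its derivative in $P_2$ is $O(\delta)$ and its other partial derivatives are $O(1)$. Taylor's formula gives $|P_k-m^{1-k}|\le k^2\delta^{k-2}\sum(\lambda_r-1/m)^2$. So the error is at most
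$$C\delta\sum(\lambda_r-1/m)^2\lesssim\delta\min(m\epsilon^2,\epsilon)\lesssim\epsilon^2.$$

(b) The sum vanishes because $\mu_m^{(m)}=1$. For $u=e_j$, the logarithmic derivative of (5.6) gives $\Delta_{mj}=\langle\xi(1-\omega/\bar\omega)\rangle$. This is $O(\epsilon N_{mj})$ because $\xi>0$. It is $O(\epsilon^2)$ because $\xi$ has oscillation $O(\epsilon)$ and $\langle1-\omega/\bar\omega\rangle=0$.

(c) The second logarithmic derivative of (5.6) gives
$$K^{(m-1)}(u)=\sum_{r,r'}\omega_r\omega_{r'}U_{rr'}^2\Big(1-\frac{2\lambda_r\omega_r}{\bar\omega}\Big)+\frac{\langle\omega\xi\rangle^2}{\bar\omega^2}.$$
Since $\omega_r\omega_{r'}-1=\omega_r\omega_{r'}(\lambda_r+\lambda_{r'}-\lambda_r\lambda_{r'})$, it follows that
$$H_m(u)=\sum_{r,r'}\omega_r\omega_{r'}U_{rr'}^2\,\lambda_r\Big[2\Big(1-\frac{\omega_r}{\bar\omega}\Big)-\lambda_{r'}\Big]+\frac{\langle\omega\xi\rangle^2}{\bar\omega^2}-\frac{\langle\xi/\omega\rangle^2}{\langle1/\omega\rangle}.\tag{5.7}$$
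It suffices to find a nonnegative quadratic form $\Xi$ with
$$|H_m(u)|\lesssim\Xi(u),\qquad\operatorname{tr}\Xi\lesssim\epsilon^2,\qquad\Xi(u)\lesssim\epsilon\sum N_{mj}u_j^2.$$

*Case $m>1/\epsilon$.* Now $\lambda_r\le5\epsilon$ and $\omega_r=1+O(\epsilon)$. So (5.7) and the Cauchy–Schwarz inequality give $|H_m(u)|\lesssim\Xi(u):=\epsilon\operatorname{tr}BU^2$. With $\Gamma:=\partial_bw_m/w_m$ one has $\operatorname{tr}BU^2=\frac12\partial_{b'}^2\Gamma(y)$, so $\Xi$ is indeed a quadratic form in $u$. For $u=e_j$ one has $0\preceq U\preceq5\epsilon I$. Thus $\Xi(e_j)\le5\epsilon^2N_{mj}$, which bounds the trace.

By the complex conjugate of (5.4), the real rational function
$$s\mapsto\Gamma\Big(\frac{z_ma^m}s+\sum_{j<m}\frac{z_ja^j}{s+u_j}\Big)$$
maps the upper half plane to itself. Its poles are therefore real and simple, with negative residues. So the coefficient of $1/s$ in its expansion at infinity is nonpositive. Since $\Gamma$ is homogeneous of degree $-1$, this coefficient equals $\operatorname{tr}BU^2-\sum N_{mj}u_j^2$. This is the last bound required.

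*Case $m\le1/\epsilon$.* Let $V(u):=\operatorname{tr}U^2-(\operatorname{tr}U)^2/m$ and $\Xi(u):=\epsilon^2\operatorname{tr}U^2+V(u)/m^2$. Since $\lambda_r\lesssim1/m$, the terms of (5.7) with $r\ne r'$ contribute $O(V/m^2)$. Using $\lambda=1-1/\omega$, the rest of (5.7) equals
$$2\Big\langle\xi^2\Big(1-\frac\omega{\bar\omega}\Big)\Big\rangle-\Big[\langle\xi^2\rangle-\frac{\langle\omega\xi\rangle^2}{\bar\omega^2}\Big]+\min_x\Big\langle\frac{(\xi-x)^2}\omega\Big\rangle.$$
Let $\sigma^2=\langle\xi^2\rangle-\langle\xi\rangle^2$. Because $1-\omega/\bar\omega$ is centred and $O(\epsilon)$, the first term is $O(\epsilon\sigma\langle\xi^2\rangle^{1/2})$, and the bracket equals $\sigma^2$ up to the same error. The last term is $\sigma^2(1+O(1/m))$. The total is therefore $O(m\epsilon^2\langle\xi^2\rangle+\sigma^2/m)$. Also
$$m\langle\xi^2\rangle\lesssim\operatorname{tr}U^2,\qquad m\sigma^2\lesssim V+\epsilon^2\operatorname{tr}U^2,$$
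and so $|H_m(u)|\lesssim\Xi(u)$.

By (5.2), $\Xi(e_j)\lesssim\epsilon^2/m$ and $N_{mj}\gtrsim1/m\ge\epsilon$. Hence $\operatorname{tr}\Xi\lesssim\epsilon^2$, and $\Xi(u)\lesssim\epsilon^2|u|^2\lesssim\epsilon\sum N_{mj}u_j^2$. ∎

### 5.3. The accumulated error

Let $q_{ij}:=a_{ij}z_j/(Az)_i$. The matrix $Q$ is row stochastic, with entries at most $5\epsilon$ and column sums $\mu_j:=\mu_j^{(n)}$. Also $K^{(n)}=Q^TQ$. Define
$$\nabla_mu:=\sum_{j<m}N_{mj}(u_m-u_j),\qquad\widetilde L(u):=\sum_{m=2}^n\frac{(\nabla_mu)^2}{d_m},\qquad S(u):=\sum_{m=2}^n\sum_{j<m}N_{mj}(u_m-u_j)^2.$$
This is a triangular factorization of $\widetilde L$, so deleting the first row and column of $\widetilde L$ leaves determinant $\prod d_m$. As $\widetilde L\mathbf 1=0$, it follows that $\det_0\widetilde L=n\prod d_m$. Summing Lemma 5.5(a) over $m$, and using $\prod_{m=2}^n(1-1/m)^{m-1/2}=n!/n^{n+1/2}$, gives
$$\log\operatorname{per}A=\log\frac{n!}{n^n}+\psi-\frac12\log\det\nolimits_0\widetilde L+O(n\epsilon^2),\tag{5.8}$$
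where
$$\psi:=\log\frac{p_n(z)}{z_1\cdots z_n}=\sum a_{ij}\log\frac{a_{ij}}{q_{ij}}.$$

The errors of the individual steps are now collected into a perturbation of the initial Laplacian, as in the analysis of approximate Gaussian elimination in [9]. Let $L^{(m)}=\operatorname{diag}(\mu^{(m)})-K^{(m)}$ and $E_m=\operatorname{diag}(\Delta_{m\cdot})-H_m$, padded with zeros. By the definitions,
$$L^{(m-1)}(u)=L^{(m)}(u)-(\nabla_mu)^2/d_m+E_m(u).$$
In particular $E_m\mathbf 1=0$. Since $L^{(1)}=0$ and $L^{(n)}=L_Q$,
$$\widetilde L=L_Q+\sum_mE_m=I-Q^TQ-\sum_mH_m.\tag{5.9}$$
Applying Lemma 5.5(b) and (c) to $E_m(u)=E_m(u-u_m\mathbf 1)$ gives
$$|\widetilde L(u)-L_Q(u)|\le C\epsilon S(u).\tag{5.10}$$

**Lemma 5.6.** *Every vector valued $v$ satisfies*
$$S(v)\lesssim\sqrt n\,\|v\|_\infty L_Q(v)^{1/2}+n\epsilon\|v\|_\infty^2.$$

*Proof.* Let $|v|^2$ denote the function $j\mapsto|v_j|^2$. Expanding the squares gives
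$$S(v)=\sum_m\big(2v_m\cdot\nabla_mv-\nabla_m|v|^2\big).$$
Since $d_m\le1$, the Cauchy–Schwarz inequality gives
$$S(v)\le\sqrt n\,\big(2\|v\|_\infty\widetilde L(v)^{1/2}+\widetilde L(|v|^2)^{1/2}\big).$$
By (5.10), $\widetilde L\preceq L^+:=L_Q+C\epsilon S$. As $L^+$ is a Laplacian, $L^+(|v|^2)\le4\|v\|_\infty^2L^+(v)$. Thus $S(v)\le4\sqrt n\,\|v\|_\infty(L_Q(v)+C\epsilon S(v))^{1/2}$, and the claim follows. ∎

The last lemma shows that $Q$ is close to $A$.

**Lemma 5.7.** *If $t\le n^{1/3}$, or if all $a_{ij}\ge n^{-3}$, then $\mathsf J:=\mathsf J(A,Q)\lesssim\eta^2$.*

*Proof.* Let $h_j=\log z_j$ and $\rho=\max h-\min h$. By Lemma 5.5(b),
$$\mathsf J=\sum_j(\mu_j-1)h_j=\sum_m\sum_{j<m}\Delta_{mj}(h_m-h_j)\lesssim\epsilon\sum_m\sum_{j<m}N_{mj}|h_m-h_j|.\tag{5.11}$$
The first step is to show that
$$\rho\lesssim\ell^2,\qquad\log(2+\rho/\epsilon)\lesssim\ell.\tag{5.12}$$

Suppose $t\le n^{1/3}$. Lemma 5.5(b) gives $|\mu_j-1|\le Cn\epsilon^2\le1/2$. Since $A$ is doubly stochastic,
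$$\mu_{j+1}e^{h_j-h_{j+1}}=\mu_j+\sum_i(q_{ij}-a_{ij})\Big(\frac{a_{i,j+1}}{a_{ij}}-1\Big).$$
Taking logarithms, summing over $j$ and using (4.1) gives $\rho\lesssim n\epsilon^2+\epsilon\sqrt{n\mathsf J}$. Also $\mathsf J\lesssim t\rho$ by (5.11). Hence $\rho\lesssim\epsilon t^2\le1$, which gives (5.12).

Suppose instead that $t>n^{1/3}$ and all $a_{ij}\ge n^{-3}$. Any two columns are then within a factor $n^3$ of each other, and so are $\mu_j^{(m)}/z_j$ and $\mu_m^{(m)}/z_m=1/z_m$. Lemma 5.5(b) gives $\sum_{j\le m}|\mu_j^{(m)}-1|\lesssim\epsilon m$. So for $m\le m'\le\min(2m,n)$, some $j\le m$ has both $\mu_j^{(m)}$ and $\mu_j^{(m')}$ in $[\frac12,\frac32]$. It follows that $|h_m-h_{m'}|\lesssim\log n$. Therefore $\rho\lesssim\log^2n$, which again gives (5.12).

Now let $R$ run over the numbers $2\epsilon,4\epsilon,8\epsilon,\dots$ which are less than $2\rho$. For $|x|\le\rho$,
$$|x|\le\epsilon+C\sum_RR\,|e^{\mathrm ix/R}-1|^2.$$
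So (5.11) gives $\mathsf J\lesssim n\epsilon^2+\epsilon\sum_RR\,S(e^{\mathrm ih/R})$. With $y_{ij}:=\log(q_{ij}/a_{ij})=h_j-\log(Az)_i$ one has
$$\mathsf J=\sum q_{ij}(1-e^{-y_{ij}})y_{ij}\ge\sum q_{ij}\frac{y_{ij}^2}{1+|y_{ij}|}.$$
By (5.1), therefore,
$$R^2L_Q(e^{\mathrm ih/R})\le\sum q_{ij}\min(y_{ij}^2,4R^2)\le(1+2R)\,\mathsf J.$$
Lemma 5.6 and (5.12) now yield
$$\mathsf J\lesssim n\epsilon^2(1+\rho)+\epsilon\sqrt{n\mathsf J}\,\sum_R\sqrt{1+2R}\lesssim\eta^2+\eta\sqrt{\mathsf J},$$
which proves the lemma. ∎

*Proof of Theorem 4.2.* Let $\mathsf H=\mathsf H(A,Q)$, $\alpha=\mathsf H+\epsilon\sqrt n\le2\sqrt n$ and $F=\widetilde L-L$. The hypotheses of Lemma 5.2 are checked first.

By (5.9), Lemma 5.3 and Lemma 5.5(c), $\|F\|_1\lesssim\alpha\epsilon\sqrt n$. By (5.10), $\pm F\preceq G:=G_0+C\epsilon S$. Lemma 5.3 gives $L_Q(v)\lesssim L(v)+\mathsf H^2\|v\|_\infty^2$, and so $G$ satisfies (5.3) by Lemma 5.6.

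For the spectrum, let $u\perp\mathbf 1$ be a unit vector, and let $o=\max u-\min u$, so that $n^{-1/2}\le o\le2$. Clearly $\widetilde L(u)\le no^2$. Each $u_m$ differs by $\nabla_mu/d_m$ from a convex combination of earlier coordinates. Hence $o\le\sum|\nabla_mu|/d_m\le(3n\widetilde L(u))^{1/2}$. Thus $n^{-3}\le\widetilde L(u)\le n^3$, and Lemma 5.2 applies.

By (5.8), the quantity to be bounded is
$$\mathcal R(A):=\log\operatorname{per}A-\log\frac{n!}{n^n}-D(A)=\psi-\frac\Lambda2+O(n\epsilon^2),$$
and $\mathsf H^2\le\psi\le\mathsf J$ by (4.1).

Suppose first that Lemma 5.7 applies. Then $\psi\lesssim\eta^2$ and $\alpha\lesssim\eta$. So $|\mathcal R(A)|\lesssim\eta^2+(r+r')\log n$, where the integer $r+r'$ is $O(\eta^2)$. If $\eta$ is below a small absolute constant, this integer is zero and $|\mathcal R(A)|\lesssim\eta^2$. This includes the case $t\le n^{1/3}$, because $n$ is large. Otherwise $\log n\lesssim\ell$, and $|\mathcal R(A)|\lesssim\eta^2\ell$.

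It remains to treat an arbitrary $t$-regular $A$ with $t>n^{1/3}$, in which case $\log n\lesssim\ell$. The upper bound of Lemma 5.2 becomes $\Lambda\lesssim\alpha\eta$, and therefore
$$\mathcal R(A)\ge\mathsf H^2-C\mathsf H\eta-C\eta^2\ge-C'\eta^2.$$
For the other direction let $A'=(1-n^{-2})A+n^{-3}\mathbf 1\mathbf 1^T$. This matrix is $t$-regular, and Lemma 5.7 applies to it. Also $D(A')\le D(A)$ and $\operatorname{per}A'\ge(1-n^{-2})^n\operatorname{per}A$. Hence $\mathcal R(A)\le\mathcal R(A')+2/n$, and the bounds already proved for $A'$ complete the proof. ∎
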